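# A short proof of anomalous dissipation for the dyadic model on a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbato, Bianchi, Flandoli and Morandin proved that the energy of every positive finite-energy solution of the inviscid, unforced dyadic model on a tree decays at least as fast as $t^{-2}$, provided the coefficients grow fast enough relative to the branching. We give a proof of less than a page that covers the full parameter range and yields an explicit constant. We sum the equations over one generation and use the Cauchy–Schwarz inequality to bound the loss term by the energy flux. The same computation also handles data of infinite energy and general coefficients.

## 1. Introduction

Let $J$ be a tree with root $0$. For $j\in J$, let $|j|$ be its generation, $\bar\jmath$ its parent and $\mathcal O_j$ its set of children. Assume that $1\le \#\mathcal O_j\le N$ for all $j$. The inviscid, unforced dyadic model on $J$, introduced by Katz and Pavlović [7], is

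$$
X_j' = c_jX_{\bar\jmath}^2-\sum_{k\in\mathcal O_j}c_kX_jX_k \qquad (j\in J), \tag{1}
$$

where $X_{\bar 0}\equiv0$ and $c_j=\lambda^{|j|}$ with $\lambda>1$. A *positive solution* is a family of $C^1$ functions $X_j:[0,\infty)\to[0,\infty)$ satisfying (1). Its partial and total energies are

$$
E_n(t)=\sum_{|j|\le n}X_j(t)^2,\qquad E(t)=\sum_{j\in J}X_j(t)^2 .
$$

The system conserves $E$ formally. Nevertheless, all the energy is dissipated.

**Theorem 1.** *Suppose that $q:=\sqrt N/\lambda<1$, and put $K=\lambda/(1-\sqrt q)$. Every positive solution with $E(0)<\infty$ satisfies*

$$
E(t)<\frac{(8K)^4}{t^2}\qquad\text{for all }t>0 .
$$

With an unspecified constant depending on $E(0)$, this is the main theorem of Barbato, Bianchi, Flandoli and Morandin [1, Theorem 2.1]. In their notation $\lambda=2^\alpha$ and $N=2^{2\tilde\alpha}$, so $q<1$ is exactly their hypothesis $\tilde\alpha<\alpha$. Theorem 1 includes the extension to a variable number of children that they state after their theorem. On regular trees, neither the condition $q<1$ nor the rate $t^{-2}$ can be improved [1, Sections 4 and 5.1].

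### Previous proofs

On the chain ($N=1$), anomalous dissipation was proved by Cheskidov, Friedlander and Pavlović [5] in the forced case. Barbato, Flandoli and Morandin [2] proved it in the unforced case, with the rate $t^{-2}$. Finer estimates on the chain are in [3], and [4] is a survey.

The only proof on the tree that I know of is the one in [1], which extends the method of [2]. It runs as follows.

1. An energy budget is assigned to every subtree, and the infimum of each component over a time interval is estimated (Lemma 5.1).
2. Each child is bounded from below by comparison with a linear ODE. An argument by contradiction then shows that generation $n$ passes on all but $\delta_n$ of its energy within a time $h_n$, for suitable summable sequences $(\delta_n)$ and $(h_n)$ (Lemmas 5.2 and 5.3).
3. These waiting times are concatenated to show that $E(t)\to0$, uniformly over data of bounded energy (Theorem 5.4).
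4. That result is applied to a sequence of rescaled solutions to obtain the rate.

### What is new

The proof below replaces these four stages by the single inequality

$$
t\,E(2t)\le K\Big(E(t)^{1/2}+t^{1/2}E(t)^{3/4}\Big), \tag{2}
$$

which comes directly from (1) and gives the theorem at once. It needs no subtree budgets, ODE comparison, waiting times or rescaled solutions, and it quotes no result. The constant is explicit and independent of the data. (The independence alone can also be deduced from [1] by scaling.)

Two ingredients are known. The flux identity in Step 1 is standard [1, 2, 5]. Weighted sums of the unsquared components were used by Jeong and Li [6] in their short proof of blow-up of Sobolev norms on the chain. They bound the loss terms $X_nX_{n+1}$ by squares. With the weights needed here, that bound gives only $(\sum_n X_n/c_n)'\ge(1-\lambda)E$, whose right side has the wrong sign. The new step is to bound the loss terms by the energy flux instead.

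Section 2 contains the whole proof. Section 3 gives two extensions, which are not needed for Theorem 1.

## 2. Proof of Theorem 1

For $n\ge1$, define the nonnegative finite sums

$$
L_n=\sum_{|k|=n}\frac{X_k}{c_k},\qquad F_n=\sum_{|k|=n}c_kX_{\bar k}^2X_k .
$$

**Step 1: two bounds by the energy.** Multiply (1) by $2X_j$ and sum over $|j|\le n$. The sum telescopes to

$$E_n'=-2F_{n+1}\le0.$$

Hence every $E_n$ is nonincreasing, and so is $E=\sup_nE_n$. Generation $n$ has at most $N^n$ nodes, so Cauchy–Schwarz gives $L_n\le q^nE^{1/2}$. Therefore, for $0<t\le s$,

$$
\int_t^{2t}F_{n+1}\le E(t),\qquad L_n(s)\le q^nE(t)^{1/2}. \tag{3}
$$

**Step 2: summing the equations over a generation.** Divide (1) by $c_j$ and sum over $|j|=n\ge1$. Since every node has a child,

$$
\sum_{|i|=n-1}X_i^2\;\le\;\sum_{|j|=n}X_{\bar\jmath}^2\;=\;L_n'+\lambda\sum_{|k|=n+1}X_{\bar k}X_k .
$$

Write $X_{\bar k}X_k=(c_kX_{\bar k}^2X_k)^{1/2}(X_k/c_k)^{1/2}$, integrate over $[t,2t]$, and apply Cauchy–Schwarz jointly in $k$ and time. As $L_n(t)\ge 0$, we get

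$$
\int_t^{2t}\sum_{|i|=n-1}X_i^2\;\le\;L_n(2t)+\lambda\Big(\int_t^{2t}F_{n+1}\Big)^{1/2}\Big(\int_t^{2t}L_{n+1}\Big)^{1/2}. \tag{4}
$$

By (3), the right side is at most

$$q^nE(t)^{1/2}+\lambda q^{(n+1)/2}\,t^{1/2}E(t)^{3/4}.$$

Sum over $n\ge1$. The left sides add up to $\int_t^{2t}E\ge tE(2t)$, and both $\sum_n q^n$ and $\lambda\sum_n q^{(n+1)/2}$ are at most $K$. This proves (2).

**Step 3: conclusion.** Put $u(t)=t^2E(t)$. Multiplying (2) by $4t$ gives

$$
u(2t)\le 4K\big(u(t)^{1/2}+u(t)^{3/4}\big). \tag{5}
$$

Fix $T>0$ and let $M=\sup_{0<t\le T}u(t)$. This is finite, since $M\le T^2E(0)$. By (5),

$$M\le4K(M^{1/2}+M^{3/4}).$$

So either $M\le1$ or $M<8KM^{3/4}$. In both cases $T^2E(T)\le M<(8K)^4$. ∎

## 3. Two extensions

### 3.1. Data of infinite energy

On the chain with $\lambda=2$, positive solutions with bounded initial data have finite energy at all positive times [2, Theorem 5]. The computation above extends this to trees and to exponentially growing data.

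**Proposition 2.** *Let $q<1$. Let $X$ be a positive solution such that $E_m(0)\le A^{m+1}$ for some $A$ and all $m\ge 0$. (This holds, for example, if $\sup_jX_j(0)<\infty$.) Then $E(t)\le(8K)^4/t^2$ for all $t>0$.*

*Proof.* For $n\le m+1$, inequality (4) involves only generations up to $m+2$. The bounds (3) that we apply to it therefore hold with $E_{m+2}$ in place of $E$. Summing over $1\le n\le m+1$ gives

$$
tE_m(2t)\le K\big(E_{m+2}(t)^{1/2}+t^{1/2}E_{m+2}(t)^{3/4}\big).
$$

Put $C=(8K)^4$ and $w_m(t)=\max\{1,\,t^2E_m(t)/C\}$. Multiplying by $4t$, we find

$$(2t)^2E_m(2t)\le 8K\,\big(Cw_{m+2}(t)\big)^{3/4}=C\,w_{m+2}(t)^{3/4}.$$

Thus $w_m(2t)\le w_{m+2}(t)^{3/4}$. Iterating $r$ times, and using that the partial energies are nonincreasing, we obtain

$$
w_m(t)\le w_{m+2r}(2^{-r}t)^{(3/4)^r}\le\big(1+t^2A^{m+2r+1}\big)^{(3/4)^r}.
$$

The right side tends to $1$ as $r\to\infty$. Hence $t^2E_m(t)\le C$ for every $m$. ∎

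### 3.2. General trees and coefficients

One application of Hölder's inequality gives a criterion for general coefficients. On the chain, this criterion is also necessary.

**Proposition 3.** *Let $J$ be a rooted tree in which every node has a finite, nonzero number of children. Consider (1) with any coefficients $c_j>0$ such that $c_k\le\lambda c_{\bar k}$ for all $k\ne0$, where $\lambda\ge1$. Put*

$$
\rho_n=\Big(\sum_{|j|=n}c_j^{-2}\Big)^{1/2},\qquad R=\sum_{n\ge1}\rho_n^{2/3}.
$$

*(a) If $R<\infty$, then every positive solution with $E(0)<\infty$ satisfies $E(t)<(8\lambda)^4R^3/t^2$ for all $t>0$.*

*(b) Let $J=\{0,1,2,\dots\}$ be the chain, so that $R=\sum_{n\ge 1} c_n^{-2/3}$. If some nonzero positive solution satisfies $E(t)\le C/t^2$ for all $t\ge1$, then $R<\infty$.*

For example, on the chain with $c_n=(n+1)^\theta$, a nonzero positive solution of finite energy satisfies $E(t)=O(t^{-2})$ if and only if $\theta>3/2$.

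*Proof of (a).* The identity $E_n'=-2F_{n+1}$ is unchanged. Inequality (4) also remains valid, because $c_k/c_{\bar k}\le\lambda$. Put $I_n=\int_t^{2t}\sum_{|j|=n}X_j^2$, so that $\sum_nI_n\le tE(t)$. By Cauchy–Schwarz,

$$
L_n(2t)\le\rho_nE(t)^{1/2},\qquad \int_t^{2t}L_n\le\rho_n(tI_n)^{1/2}.
$$

We have $\sum_{n\ge1}\rho_n\le R^{3/2}$, and Hölder's inequality gives

$$\sum_{n\ge1}\rho_n^{1/2}I_n^{1/4}\le R^{3/4}\big(tE(t)\big)^{1/4}.$$

Summing (4) over $n\ge 1$ therefore yields

$$
tE(2t)\le R^{3/2}E(t)^{1/2}+\lambda R^{3/4}t^{1/2}E(t)^{3/4}.
$$

So $u(t)=t^2E(t)/R^3$ satisfies (5) with $\lambda$ in place of $K$, and Step 3 applies. ∎

*Proof of (b).* Set $X_{-1}=0$, and let $p$ be the first index with $X_p\not\equiv0$. Then $X_p'=-c_{p+1}X_pX_{p+1}$, so $X_p$ never vanishes. By variation of constants and induction, $X_n(t)>0$ for all $n\ge p$ and $t>0$.

By Minkowski's inequality, the sequence

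$$\Big(\frac1{\log T}\int_1^TX_n\Big)_{n\ge0}$$

has $\ell^2$ norm at most $\sqrt C$ for every $T>1$. Along some sequence $T\to\infty$, it therefore converges coordinatewise to a limit $(m_n)$ with $\sum_n m_n^2\le C$.

For $n\ge p$, divide the $n$th equation by $X_n$ and integrate over $[1,T]$. Using $X_n(T)\le\sqrt C/T$ and Cauchy–Schwarz, we get

$$
\begin{aligned}
c_{n+1}\int_1^TX_{n+1}
&=\log\frac{X_n(1)}{X_n(T)}+c_n\int_1^T\frac{X_{n-1}^2}{X_n}\\
&\ge\log\frac{T\,X_n(1)}{\sqrt C}+c_n\frac{\big(\int_1^TX_{n-1}\big)^2}{\int_1^TX_n}.
\end{aligned}
$$

Divide by $\log T$ and pass to the limit. The first term on the right shows that $c_{n+1}m_{n+1}\ge1$ for $n\ge p$, so $m_n>0$ for $n>p$. The second term then shows that $c_{n+1}m_{n+1}\ge c_nm_{n-1}^2/m_n$ for $n>p$. Equivalently,

$$c_{n+1}m_n^2m_{n+1}\ge c_nm_{n-1}^2m_n\qquad(n>p).$$

Hence $c_nm_{n-1}^2m_n\ge\delta$ for all $n\ge p+2$, where $\delta=c_{p+2}m_{p+1}^2m_{p+2}>0$. For these $n$,

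$$
(\delta/c_n)^{2/3}\le m_{n-1}^{4/3}m_n^{2/3}\le m_{n-1}^2+m_n^2 .
$$

The right side is summable, so $R<\infty$. ∎

## References

Theorem and section numbers refer to the arXiv versions.

[1] D. Barbato, L. A. Bianchi, F. Flandoli and F. Morandin, *A dyadic model on a tree*, J. Math. Phys. 54 (2013), 021507. arXiv:1207.2846.

[2] D. Barbato, F. Flandoli and F. Morandin, *Energy dissipation and self-similar solutions for an unforced inviscid dyadic model*, Trans. Amer. Math. Soc. 363 (2011), 1925–1946. arXiv:0811.1689.

[3] D. Barbato and F. Morandin, *Positive and non-positive solutions for an inviscid dyadic model: well-posedness and regularity*, NoDEA Nonlinear Differential Equations Appl. 20 (2013), 1105–1123. arXiv:1201.2693.

[4] A. Cheskidov, M. Dai and S. Friedlander, *Dyadic models for fluid equations: a survey*. arXiv:2209.10203.

[5] A. Cheskidov, S. Friedlander and N. Pavlović, *An inviscid dyadic model of turbulence: the global attractor*, Discrete Contin. Dyn. Syst. 26 (2010), 781–794. arXiv:math/0610815.

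[6] I.-J. Jeong and D. Li, *A blow-up result for dyadic models of the Euler equations*, Comm. Math. Phys. 337 (2015), 1027–1034. arXiv:1406.2423.

[7] N. H. Katz and N. Pavlović, *Finite time blow-up for a dyadic model of the Euler equations*, Trans. Amer. Math. Soc. 357 (2005), 695–708.
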